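\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
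\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Explicit periods and Artin invariants]{An explicit crystalline Torelli theorem and the Artin invariants of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the crystalline period of a supersingular quartic surface in odd characteristic, and hence an explicit complete isomorphism invariant. We also show that for Calabi--Yau varieties of higher dimension the Artin invariant splits into two different invariants. For hypersurfaces both have Fedder-type formulas, and one of them is the non-splitting index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $W=W(k)$. For $p$ odd, a supersingular K3 surface $X$ over $k$ is classified in two steps. The first is the Artin invariant $\sigma=\sigma(X)$, defined by $[\NS(X)^\vee:\NS(X)]=p^{2\sigma}$ \cite{Art74}. The second is the crystalline period, which varies in a space of dimension $\sigma-1$. By the Torelli theorem of Ogus, the period determines $X$ (\cite{Ogu79}, \cite{Ogu83}, and \cite{BL} for $p=3$).

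Takamatsu and Yoshikawa \cite{TY} recently made the first step explicit for a smooth quartic $X=(f=0)$. Using quasi-$F$-splitting, they defined the \emph{non-splitting index} $\ns(f)$, expressed it through the rank of a matrix built from $f$, and showed that it determines $\sigma(X)$ for $p$ odd. Their work leads to two questions. Can the period, and so the surface itself, be read off from $f$ in a similar way? And, as they suggest, is there an Artin invariant of Calabi--Yau varieties which explains $\ns(f)$ in higher dimension? This paper answers both.

Let $\wt f\in\wt S:=W[x_0,\dots,x_3]$ be a quartic form lifting $f$. Let $\phi$ be the Frobenius lift with $\phi(x_i)=x_i^p$, and put $\Delta=(\wt f^p-\phi(\wt f))/p$. Let $u$ be the operator of Fedder's criterion (Notation~\ref{not:hyp}), and let $\rho\colon\wt S_8\to W$ be the Grothendieck residue with respect to the partial derivatives of $\wt f$. We take $\wt f$ to be \emph{normalized}. This means that its mixed-characteristic non-splitting index in the sense of \cite{TY} is finite, and any lift can be normalized by one explicit correction (Proposition~\ref{prop:normalized}). Define octic forms by $A_0=\wt f^2$ and
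\begin{equation}\label{eq:intro}
A_{n+1}=\frac{u(G_n)}{p}\,\wt f^2-u(G_n\Delta)\,\wt f+p\,u(G_n\Delta^2),\qquad G_n=\wt f^{\,p-3}A_n .
\end{equation}
For $p=3$ one more term is needed; see \eqref{eq:rec}.

\begin{theoremA}[Theorem~\ref{thm:period}]\label{A}
Let $p$ be odd, and let $X=(f=0)$ be a smooth supersingular quartic surface with Artin invariant $\sigma$. Then every $A_n$ has coefficients in $W$, and $\rho(A_n)\in pW$. Put
\[
\gamma_n(f)=\bigl(\rho(A_n)/p \bmod p\bigr)^{p^n}\in k .
\]
Then $\gamma_n(f)=0$ for $n<\sigma$, $\gamma_\sigma(f)\neq0$, and
\[
(\gamma_\sigma(f):\dots:\gamma_{2\sigma-1}(f))\in\P(p^\sigma+1,\dots,p^{2\sigma-1}+1)
\]
is the crystalline period of $X$. Two smooth supersingular quartics are isomorphic if and only if they have the same Artin invariant and define the same point.
\end{theoremA}

The isomorphisms here are isomorphisms of abstract surfaces, and need not respect the embeddings. For $p\geq5$ every supersingular K3 surface is a smooth quartic \cite{Jan19}, so the theorem applies to all of them.

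Now let $X$ be a Calabi--Yau variety of dimension $d\geq2$ and of infinite height. We assume that its crystalline cohomology is torsion-free and that its Hodge--de Rham spectral sequence degenerates. Put $H=H^d_{\mathrm{crys}}(X/W)$. There is a smallest lattice $H^+\supset H$ stable under $F/p$, and a largest such lattice $H^-\subset H$. We call
\[
\sigma^+(X)=\length(H^+/H),\qquad \sigma^-(X)=\length(H/H^-)
\]
the \emph{upper} and \emph{lower Artin invariants} of $X$.

\begin{theoremA}[Theorem~\ref{thm:two}]\label{B}
The module $H^+/H^-$ is killed by $p$, and
\[
\sigma^+(X)+\sigma^-(X)\leq \dim H^{d-1}(X,\Omega^1_X)+2 .
\]
The number $\sigma^-(X)$ is the length of the image of $H$ in $H^d(X,W\cO_X)$. If $X$ is a K3 surface, then $\sigma^+(X)=\sigma^-(X)=\sigma(X)$.
\end{theoremA}

The equality for K3 surfaces comes from Poincar\'e duality, and it fails in higher dimension. The Fermat quintic threefold has $(\sigma^+,\sigma^-)=(2,1)$ for $p\equiv2\pmod 5$, and $(1,2)$ for $p\equiv3\pmod5$. In characteristic two, $\sigma^+$ is unbounded among hypersurfaces with $\sigma^-=1$.

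It turns out that the non-splitting index is the upper invariant, and not the one described by Witt vector cohomology. For a form $f$ of degree $d+2$ in $d+2$ variables, and $h$ of the same degree, put $\lambda(h)=u(f^{p-2}h)$ and $T(h)=u(f^{p-2}\Delta h)$. Let $R_n$ be the linear form $h\mapsto(\lambda T^{n-1}h)^{p^n}$.

\begin{theoremA}[Theorem~\ref{thm:fedder}]\label{C}
Let $p$ be arbitrary, and let $X=(f=0)$ be a smooth Calabi--Yau hypersurface of dimension $d\geq3$ and infinite height. Then
\begin{align*}
\sigma^+(X)&=\ns(f)=1+\dim\Span(R_1,R_2,\dots),\\
\sigma^-(X)&=\dim\Span(f,Tf,T^2f,\dots).
\end{align*}
The last span is taken modulo the forms $x_j\partial_if-\delta_{ij}f$.
\end{theoremA}

For quartic surfaces the same argument completes \cite[Theorem~A]{TY}, which identifies $\ns(f)$ with Ogus's invariant $\tau(X,\cO(1))$ when $\ns(f)\leq9$. The second assertion below was expected in \cite[Example~6.1]{TY}.

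\begin{theoremA}[Theorem~\ref{thm:tau}]\label{D}
Every smooth supersingular quartic surface satisfies $\ns(f)=\tau(X,\cO(1))$. If $p=2$, this number is at most $9$.
\end{theoremA}

Section~\ref{sec:two} defines the two Artin invariants and proves Theorem~\ref{B}. Section~\ref{sec:fedder} compares $T$ with the divided crystalline Frobenius and deduces Theorems~\ref{C} and~\ref{D}. Section~\ref{sec:period} proves Theorem~\ref{A}. Its main point is that a lift is normalized exactly when its holomorphic $2$-form gives the distinguished line in Ogus's classification. Section~\ref{sec:examples} contains examples.

\begin{remark}
The coordinates on the period space are due to Ogus \cite{Ogu79}, and his Torelli theorem is used here, not reproved. The computation of Frobenius on forms with poles goes back to Dwork and Griffiths. We follow \cite{AKR}, and use the Cartier operator as in \cite{BV}. In principle, a sufficiently precise Frobenius matrix obtained in this way already determines the period. What Theorem~\ref{A} adds is a closed formula, which needs no basis of cohomology and no computation of Tate classes.

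The vectors $e_n$ of Section~\ref{sec:two} are modelled on the flags in \cite{Ogu01}, and the inequality in Theorem~\ref{B} parallels the height bound of \cite{GK}. For the relation between the Artin invariant and de Rham--Witt cohomology see \cite{Nyg} and \cite{Eke}. In degree two, the domino of a Mazur--Ogus variety is recovered from crystalline cohomology in \cite{Zha}. The operator $T$ comes from the Fedder-type criterion of \cite{KTY}.

We do not treat periods in characteristic two. We also prove nothing about unirationality in Artin invariant $10$, which remains open after \cite{Zou}.
\end{remark}

\section{The two Artin invariants}\label{sec:two}

\begin{notation}\label{not:CY}
In this paper, a \emph{Calabi--Yau variety} is a smooth proper variety $X$ over $k$ of dimension $d\geq2$ such that
\begin{itemize}
\item $\omega_X\simeq\cO_X$, and $H^i(X,\cO_X)=0$ for $0<i<d$;
\item its crystalline cohomology is torsion-free, and its Hodge--de Rham spectral sequence degenerates at $E_1$.
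\end{itemize}
K3 surfaces and smooth hypersurfaces of degree $d+2$ in $\P^{d+1}$ are examples.

Put $H=H^d_{\mathrm{crys}}(X/W)$ and $\ol H=H/pH=H^d_{\mathrm{dR}}(X/k)$, with Hodge filtration $\Fil^\bullet$. We write $\ol x$ for the class of $x\in H$. Set
\[
\Phi=F/p\colon H[1/p]\to H[1/p],\qquad M^i=\{x\in H\mid Fx\in p^iH\}.
\]
By the theorem of Mazur and Ogus \cite[Theorem~8.26]{BO}, the image of $M^i$ in $\ol H$ is $\Fil^i$. In particular $M^1$ is the inverse image of $\Fil^1$, and $H/M^1=H^d(X,\cO_X)$ is one-dimensional. Fix $v\in H\setminus M^1$, and put
\[
e_n=p\,\Phi^nv\qquad(n\geq1).
\]
Thus $e_1=Fv\in H\setminus pH$. Since $H=Wv+M^1$ and $\Phi M^1\subset H$, we have
\begin{equation}\label{eq:step}
p\,\Phi^nH\subset We_n+p\,\Phi^{n-1}H .
\end{equation}
\end{notation}

The Artin--Mazur height of $X$ is infinite if and only if $F$ has no slope less than $1$ on $H$ (\cite{AM}, \cite[II.3]{Ill}). We assume this from now on. The slopes of $\Phi$ are then non-negative, so $H[1/p]$ contains a $\Phi$-stable lattice. Hence both modules in the next definition are lattices.

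\begin{definition}
Put
\[
H^+=\sum_{n\geq0}\Phi^nH,\qquad H^-=\{x\in H\mid \Phi^nx\in H\text{ for all }n\geq0\},
\]
and $\sigma^+(X)=\length(H^+/H)$, $\sigma^-(X)=\length(H/H^-)$.
\end{definition}

Both numbers are positive, because $\Phi v\notin H$.

\begin{lemma}\label{lem:fil2}
Let $x\in M^1$. Then $\Phi x\in We_1+pH$ if and only if $\ol x\in\Fil^2$.
\end{lemma}

\begin{proof}
If $\Phi x\in We_1+pH$, then $\Phi(x-pav)\in pH$ for some $a\in W$. So $x-pav\in M^2$, and $\ol x\in\Fil^2$. Conversely, if $\ol x\in\Fil^2$, write $x=m+py$ with $m\in M^2$ and $y\in H$. Then $\Phi m\in pH$, and $p\Phi y\in We_1+pH$ by \eqref{eq:step}.
\end{proof}

\begin{theorem}\label{thm:two}
Let $X$ be a Calabi--Yau variety of infinite height.
\begin{enumerate}
\item We have $e_n\in M^1$ for all $n$, and $pH^+\subset H^-$.
\item The subspace $E:=pH^+/pH$ of $\ol H$ is spanned by the $\ol e_n$. It has dimension $\sigma^+(X)$, and $E\cap\Fil^2$ is a line.
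\item We have $\sigma^+(X)+\sigma^-(X)\leq\dim H^{d-1}(X,\Omega^1_X)+2$.
\item The lattice $H^-$ is the kernel of $\pi\colon H\to H^d(X,W\cO_X)$.
\item If $X$ is a K3 surface, then $H^-=\NS(X)\otimes W$ and $H^+=(H^-)^\vee$. In particular $\sigma^+(X)=\sigma^-(X)=\sigma(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $n$ is minimal with $e_n\notin M^1$. Then $e_n\in H$, and \eqref{eq:step} gives $p\Phi^{n-1}H\subset M^1$. Hence $p\Phi^nM^1\subset M^1$. So $p\Phi^n$ preserves $H$ and $M^1$, and is bijective on $H/M^1$. This is impossible, since all slopes of $p\Phi^n$ are positive. Therefore $pH^+=pH+\sum_nWe_n$ lies in $H$. It is $\Phi$-stable, so it lies in $H^-$.

(2) Put $L_n=pH+We_1+\dots+We_n$. Then $\Phi L_n\subset L_{n+1}$, so the chain stops at the first equality. Each step has length at most one, and $L_1\neq L_0$. Thus
\[
\sigma^+(X)=\min\{n\geq1\mid e_{n+1}\in L_n\},
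\]
and $\ol e_1,\dots,\ol e_{\sigma^+(X)}$ is a basis of $E$.

Now $e_{n+1}\in L_n$ if and only if $\Phi x\in L_1$ for some $x\in e_n+\sum_{j<n}We_j$. By Lemma~\ref{lem:fil2}, this says that $\ol e_n\in\Span(\ol e_1,\dots,\ol e_{n-1})+\Fil^2$. So the image of $E$ in $\ol H/\Fil^2$ has dimension $\sigma^+(X)-1$.

(3) We have $\Phi M^2\subset pH\subset H^-$, so $M^2\subset H^-$. Hence $H/H^-$ is a quotient of $\ol H/(E+\Fil^2)$. By (2), this space has dimension $\dim H^{d-1}(X,\Omega^1_X)+2-\sigma^+(X)$.

(4) We compute $H$ by the de Rham--Witt complex, on which the crystalline Frobenius is $p^iF$ in degree $i$ \cite{Ill}. Let
\[
\mathcal N=(VW\cO_X\to W\Omega^1_X\to\cdots)
\]
be the kernel of $W\Omega^\bullet_X\to\cO_X$. The maps $V^{-1}$ in degree $0$ and $p^{i-1}F$ in degree $i\geq1$ define a morphism $\mathcal N\to W\Omega^\bullet_X$, and $p$ times this morphism is Frobenius. It preserves $W\Omega_X^{\geq1}$. So the kernel of $\pi$, which is the image of $H^d(X,W\Omega_X^{\geq1})$, is $\Phi$-stable and lies in $H^-$.

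Conversely, every $x\in M^1$ comes from $H^d(X,\mathcal N)$, and therefore $\pi(x)=V\pi(\Phi x)$. For $x\in H^-$ we get $\pi(x)\in\bigcap_nV^nH^d(X,W\cO_X)=0$.

(5) All slopes of $\Phi$ are zero. So $\Phi$ is bijective on every stable lattice, and such a lattice is spanned by its $\Phi$-invariants. Hence $H^-=H^{\Phi=1}\otimes W$. We have $H^{\Phi=1}=\NS(X)\otimes\Z_p$ by the Tate conjecture (\cite{MP}, \cite{KMP}) and \cite[II.5]{Ill}. The cup product is perfect on $H$, and $\Phi$ is a semilinear isometry. Duality therefore exchanges the stable sublattices and the stable overlattices of $H$.
\end{proof}

\section{Fedder-type formulas}\label{sec:fedder}

\subsection{The divided Frobenius of a hypersurface}

\begin{notation}\label{not:hyp}
Let $d\geq2$ and $D=d+2$. Put $S=k[x_0,\dots,x_{d+1}]$, $\wt S=W[x_0,\dots,x_{d+1}]$ and $P=\P^{d+1}_k$. Let $f\in S_D$ define a smooth hypersurface $X$ with ideal sheaf $I$, and choose a lift $\wt f\in\wt S_D$.
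\begin{itemize}
\item Let $\phi$ be the endomorphism of $\wt S$ which is Frobenius on $W$ and sends $x_i$ to $x_i^p$. Put $\Delta=(\wt f^p-\phi(\wt f))/p$. We use the same letter for its image in $S$.
\item Every $G\in\wt S$ is uniquely a sum $\sum_a\phi(G_a)x^a$, where $0\leq a_i\leq p-1$. Put $u(G)=G_{(p-1,\dots,p-1)}$. The same formula defines $u$ on $S$.
\item For $h\in S_D$ put
\[
\lambda(h)=u(f^{p-2}h)\in k,\qquad T(h)=u(f^{p-2}\Delta h)\in S_D .
\]
\item Define $R_n\in S_D^\vee$ and $\theta\colon S_D^\vee\to S_D^\vee$ by
\[
R_n(h)=(\lambda T^{n-1}h)^{p^n},\qquad (\theta\xi)(h)=\xi(Th)^p .
\]
Then $\theta R_n=R_{n+1}$. Let $\cR$ be the span of all the $R_n$.
\item Let $J_f\subset S_D$ be the span of the forms $x_j\partial_if-\delta_{ij}f$.
\end{itemize}
\end{notation}

Recall that $\ns(f)$ is the least $n$ such that the pair $(S,(1-2/p^n)\operatorname{div}(f))$ is not $n$-quasi-$F$-split. We only need the following description \cite[Theorem~3.11]{TY}, in which $\wt f$ has Teichm\"uller coefficients. The height of $X$ is the least $n$ with $R_n(f)\neq0$. If it is infinite, then $\ns(f)$ is the least $n$ such that $R_1,\dots,R_n$ are linearly dependent. Since $\theta R_n=R_{n+1}$, this says that
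\begin{equation}\label{eq:ns}
\ns(f)=1+\dim\cR .
\end{equation}

Let $\cD$ be the $p$-completed divided power envelope of $X$ in $\P^{d+1}_W$. It is $p$-torsion-free. The complex $\cD\otimes\Omega^\bullet_{\P^{d+1}_W}$ computes crystalline cohomology, and $\phi$ induces $F$ \cite[\S7]{BO}. Let $g$ be a local equation of $(\wt f=0)$. The quotient of $\cD$ by $p$ and by the divided powers $g^{[j]}$, $j\geq2$, is $\cO_P/I^2$. Projection to degree zero therefore gives a map
\[
\iota\colon H\to H^d(X,\cO_P/I^2)\simeq H^{d+1}(P,I^2)\simeq H^{d+1}(P,\cO(-2D))\simeq S_D^\vee .
\]
In the last isomorphism, $\xi$ corresponds to the linear form which sends $h$ to the coefficient of $(x_0\cdots x_{d+1})^{-1}$ in $\xi h$.

\begin{proposition}\label{prop:compare}
The map $\iota$ has the following properties.
\begin{enumerate}
\item An element $x\in H$ lies in $M^1$ if and only if $\iota(x)(f)=0$.
\item We have $\iota(e_1)=cR_1$ for some $c\in k^\times$.
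\item For $x\in M^1$ we have $\iota(\Phi x)\equiv-\theta\iota(x)\pmod{kR_1}$.
\item The map $\iota$ factors through $\ol H/\Fil^2$, and its image is $(S_D/J_f)^\vee$. If $d\geq3$, it is injective on $\ol H/\Fil^2$. If $d=2$, its kernel there is the line spanned by $c_1(\cO(1))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \v Cech cochains for the standard covering, with differential $\delta$.

(1) The map $H^d(\cO_P/I^2)\to H^d(\cO_X)$ is identified with multiplication by $f$ from $H^{d+1}(\cO(-2D))$ to $H^{d+1}(\cO(-D))=k$.

(2) Frobenius on $\cO_P/I^2$ factors through the additive map $\cO_X\to\cO_P/I^2$, $b\mapsto b^p$. A generator of $H^d(\cO_X)$ is represented by a cochain $b$ with $\delta b=f/(x_0\cdots x_{d+1})$. Then
\[
\delta(b^p)=f^2\cdot f^{p-2}/(x_0\cdots x_{d+1})^p,
\]
which corresponds to $R_1$. Since $v$ maps to a generator of $H^d(\cO_X)$, (2) follows.

Let $\cO^p\subset\cO_P/I^2$ be the sheaf of $p$-th powers. As $H^d$ is right exact on $X$, we have also shown that the image of $H^d(\cO^p)$ in $S_D^\vee$ is $kR_1$.

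(3) Represent $x$ by a cocycle of the total complex, and let $a$ be its component in $\check C^d(\cD)$. The image of $x$ in $H^d(\cO_X)$ is zero. After subtracting a coboundary, we may thus assume that on each open set
\[
a=pb+gc+\sum_{j\geq2}g^{[j]}c_j .
\]
Then $\phi$ of the whole cocycle is divisible by $p$, and the quotient represents $\Phi x$.

Put $\Delta_g=(g^p-\phi(g))/p$. The element $\phi(g)/p=(p-1)!\,g^{[p]}-\Delta_g$ maps to $-\Delta_g$ in $\cO_P/I^2$. So $\phi(a)/p$ maps to
\[
b^p-\Delta_gc^p+\sum_{j\geq2}\frac{p^{j-1}}{j!}(-\Delta_g)^jc_j^p .
\]
The coefficient $p^{j-1}/j!$ is divisible by $p$ unless $p=2$ and $j$ is a power of $2$. In that case the term is a square. Hence, modulo $\cO^p$, only $-\Delta_gc^p$ remains.

In homogeneous terms, the image of $a$ in $\check C^d(\cO_P/I^2)$ is $fa_0$ for some $a_0\in\check C^d(\cO_P(-D))$, and the remaining term is $-\Delta a_0^p$. We have $\delta a_0=f\xi$, where $\xi$ represents $\iota(x)$. Therefore
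\[
\delta(\Delta a_0^p)=f^2\cdot f^{p-2}\Delta\xi^p .
\]
The class of $f^{p-2}\Delta\xi^p$ is $\theta\iota(x)$. This proves (3).

(4) The complex $C=(\cO_P/I^2\to\Omega^1_P|_X)$ is a quotient of $\cD\otimes\Omega^\bullet$. Its map to $(\cO_X\to\Omega^1_X)$ is surjective with acyclic kernel $(I/I^2\to I/I^2)$. So $H^d(C)=\ol H/\Fil^2$, and we have an exact sequence
\[
H^{d-1}(\Omega^1_P|_X)\to\ol H/\Fil^2\xrightarrow{\ \iota\ }H^d(\cO_P/I^2)\to H^d(\Omega^1_P|_X).
\]
By Bott's formula the first group is $H^{d-1}(P,\Omega^1_P)$. It vanishes for $d\geq3$. For $d=2$ it is spanned by $c_1(\cO(1))$, and it injects into $H^1(\Omega^1_X)$ because $H^1(\cO_X(-4))=0$.

The last group injects into $H^{d+1}(I\Omega^1_P)$. So the image of $\iota$ is the kernel of the exterior derivative $H^{d+1}(I^2)\to H^{d+1}(I\Omega^1_P)$. Up to sign, this map is Serre dual to the exterior derivative
\[
H^0(\Omega^d_P(X))\to H^0(\Omega^{d+1}_P(2X)).
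\]
Let $\Omega$ be the standard generator of $\Omega_P^{d+1}(D)$. The source is spanned by the contractions of $\Omega/f$ with the vector fields $x_j\partial_i$. Their derivatives are $(\delta_{ij}f-x_j\partial_if)\Omega/f^2$. Hence the image of $\iota$ is the annihilator of $J_f$.
\end{proof}

\subsection{Artin invariants versus the non-splitting index}

Assume that $X$ has infinite height. By Theorem~\ref{thm:two}(1) and Proposition~\ref{prop:compare}(2),(3), we have $\iota(e_n)\equiv c_nR_n$ modulo $R_1,\dots,R_{n-1}$, with $c_n\in k^\times$. Thus
\begin{equation}\label{eq:iotaE}
\iota(E)=\cR .
\end{equation}

\begin{theorem}\label{thm:fedder}
Let $X=(f=0)$ be smooth of infinite height, and let $\wt f$ be any lift.
\begin{enumerate}
\item If $d\geq3$, then $\sigma^+(X)=1+\dim\cR=\ns(f)$.
\item For every $d\geq2$, $\sigma^-(X)$ is the dimension of the span of $f,Tf,T^2f,\dots$ in $S_D/J_f$.
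\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm:two}(2) and Proposition~\ref{prop:compare}(4), we have $\dim\iota(E)=\sigma^+(X)-1$. Now use \eqref{eq:iotaE} and \eqref{eq:ns}.

(2) The space $\cR$ is $\theta$-stable. It annihilates $f$ by \eqref{eq:iotaE}, since $E\subset\Fil^1$. Suppose that $x,\Phi x,\dots,\Phi^{n-1}x\in M^1$. By Proposition~\ref{prop:compare}(3), $\iota(\Phi^nx)\equiv\pm\theta^n\iota(x)$ modulo $\cR$. Evaluating at $f$, we find that $\Phi^nx\in M^1$ if and only if $\iota(x)(T^nf)=0$. Hence
\[
H^-=\{x\in H\mid\iota(x)(T^nf)=0\text{ for all }n\geq0\}.
\]
Since $\iota(H)=(S_D/J_f)^\vee$, the assertion follows.
\end{proof}

This gives the higher-dimensional form of Ogus's description \cite{Ogu01} of the singularities of the height strata. Let $Y_h$ be the subscheme of the space of smooth forms defined by $R_1(f)=\dots=R_{h-1}(f)=0$, for Teichm\"uller lifts. Its points are the hypersurfaces of height at least $h$.

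\begin{corollary}
Let $d\geq3$ and $f\in Y_h(k)$. Then $Y_h$ fails to be smooth of codimension $h-1$ at $f$ if and only if $X$ has infinite height and $\sigma^+(X)<h$.
\end{corollary}

\begin{proof}
By \cite[Corollary~3.7 and Theorem~3.10]{TY}, the differentials of the defining equations are dependent at $f$ if and only if $X$ has infinite height and $\ns(f)<h$. Apply Theorem~\ref{thm:fedder}(1).
\end{proof}

Let $d=2$. By Theorem~\ref{thm:two}(5), $E$ is the orthogonal complement of the image of $\NS(X)$ in $\ol H$. Ogus's invariant $\tau(X,L)$ equals $\sigma(X)-1$ if $c_1(L)\in E$, and $\sigma(X)$ otherwise \cite[Definition~4.6 and Remark~4.7]{TY}.

\begin{theorem}\label{thm:tau}
For a smooth supersingular quartic surface we have $\ns(f)=\tau(X,\cO(1))$. If $p=2$, then $\tau(X,\cO(1))\leq9$.
\end{theorem}

\begin{proof}
Put $L=\cO_X(1)$. The kernel of $\iota$ on $\ol H$ is the plane spanned by $\Fil^2$ and $c_1(L)$. By Theorem~\ref{thm:two}(2), $\Fil^2\subset E$. So $\dim\iota(E)=\tau(X,L)-1$, and the first assertion follows from \eqref{eq:ns} and \eqref{eq:iotaE}.

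Let $p=2$ and $\sigma(X)=10$. By \cite{RS}, $\NS(X)$ is the unique even lattice of signature $(1,21)$ with discriminant group $(\Z/2)^{20}$ whose dual vectors all have integral square. Hence
\[
\NS(X)\simeq U(2)\oplus E_8(-2)^{\oplus2}\oplus D_4(-1).
\]
Since $L^2=4$, the component $y\in D_4\subset\Z^4$ of $L$ satisfies $\sum y_i^2\equiv0\pmod4$. So the $y_i$ have the same parity, and $y/2\in D_4^\vee$. It follows that $L$ has even intersection with all of $\NS(X)$. Thus $c_1(L)\in E$ and $\tau(X,L)=9$.
\end{proof}

\section{Periods of supersingular quartic surfaces}\label{sec:period}

In this section $p$ is odd, and $X=(f=0)$ is a smooth supersingular quartic surface with Artin invariant $\sigma$. We use Notation~\ref{not:CY} and~\ref{not:hyp} with $d=2$.

\subsection{Ogus's coordinates}

Put $N=H^-=\NS(X)\otimes W$. Then $pN^\vee\subset N\subset H\subset N^\vee$ and $\Phi N=N$. Set
\[
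V=N^\vee/N,\qquad K=H/N,\qquad \langle x,y\rangle=p\,(x,y)\bmod p ,
\]
where $(\ ,\ )$ is the cup product. Thus $V$ is a non-degenerate quadratic space of dimension $2\sigma$ over $k$, and $K=K^\perp$. The operator $\Phi$ is a Frobenius-linear bijection of $V$, and $\langle\Phi x,\Phi y\rangle=\langle x,y\rangle^p$. The \emph{crystalline period} of $X$ is the isomorphism class of $(V,\langle\ ,\ \rangle,\Phi,K)$.

\begin{theorem}[{\cite[3.20--3.22]{Ogu79}, \cite[Theorem~I]{Ogu83}, \cite{BL}}]\label{thm:ogus}
\leavevmode
\begin{enumerate}
\item There is a vector $b_0\in V$, unique up to a scalar, with the following property. If $b_i=\Phi^ib_0$ for $i\in\Z$, then $b_1,\dots,b_\sigma$ is a basis of $K$, and any $2\sigma$ consecutive $b_i$ form a basis of $V$.
\item Two supersingular K3 surfaces over $k$ are isomorphic if and only if they have the same crystalline period.
\end{enumerate}
\end{theorem}

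Put $g_n=\langle b_0,b_n\rangle$. Since $K$ is isotropic, $g_n=0$ for $0\leq n<\sigma$. Since $b_0\notin K=K^\perp$, we have $g_\sigma\neq0$. The next lemma is also due to Ogus. We recall the proof in our normalization.

\begin{lemma}\label{lem:coordinates}
The period determines, and is determined by, the point
\[
(g_\sigma:\dots:g_{2\sigma-1})\in\P(p^\sigma+1,\dots,p^{2\sigma-1}+1).
\]
\end{lemma}

\begin{proof}
Replacing $b_0$ by $cb_0$ multiplies $g_n$ by $c^{p^n+1}$. So the point is well defined.

Conversely, $g_\sigma,\dots,g_{2\sigma-1}$ determine the Gram matrix of the basis $b_0,\dots,b_{2\sigma-1}$, because $\langle b_i,b_j\rangle=g_{j-i}^{p^i}$ for $i\leq j$. It remains to recover $b_{2\sigma}$. Its pairings with $b_1,\dots,b_{2\sigma-1}$ are known. They determine it up to adding a multiple of $b_\sigma$. The vector $b_{2\sigma}+cb_\sigma$ has square $2c\,g_\sigma^{p^\sigma}$, so $b_{2\sigma}$ is the only isotropic vector among these.
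\end{proof}

\subsection{Forms with poles}

Let $\wt X\subset\P^3_W$ be defined by $\wt f$, so that $H=H^2_{\mathrm{dR}}(\wt X/W)$. Let $H_0$ be the orthogonal complement of $\ell=c_1(\cO(1))$, with the Hodge filtration given by $\wt X$. Since $p$ is odd, $H=H_0\oplus W\ell$. For $B\in\wt S_{4r}$, let
\[
[B]\in H_0[1/p]
\]
be the residue of $B\,\Omega/\wt f^{\,r+1}$. Note that $[B\wt f]=[B]$. Put $\omega=[1]$.

The partial derivatives of $f$ form a regular sequence. So the Jacobian ring of $\wt f$ vanishes in degrees greater than $8$, and is free of rank one in degree $8$. Write $\partial_i\wt f=\sum_ja_{ij}x_j$ with quadrics $a_{ij}$. The Grothendieck residue $\rho\colon\wt S_8\to W$ is the linear form which vanishes on the Jacobian ideal and sends $\det(a_{ij})$ to $1$.

\begin{lemma}\label{lem:poles}
\leavevmode
\begin{enumerate}
\item For $r=0,1,2$ we have $[\wt S_{4r}]=\Fil^{2-r}H_0$.
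\item For $r\geq1$ and $B\in\wt S_{4r-3}$ we have $r\,[B\,\partial_i\wt f]=[\partial_iB]$. Moreover $r!\,[\wt S_{4r}]\subset H$.
\item There is a constant $c_0\in\Z_{(p)}^\times$, independent of $\wt f$, such that $(\omega,[A])=c_0\,\rho(A)$ for all $A\in\wt S_8$.
\item For $G\in\wt S_{4(p-1)}$ we have
\[
\Phi^{-1}[G]=\sum_{r\geq0}(-1)^rp^{r-1}\,[u(G\Delta^r)] .
\]
The terms with $r\geq2$ lie in $pH$. The terms with $r\geq4$ lie in $p^2H$, and so does the term with $r=3$ if $p\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\P^3_W$, consider the inclusion
\[
\Omega^{\geq3-r}(\log\wt X)\subset\bigl(\Omega^{3-r}(\wt X)\to\dots\to\Omega^3((r+1)\wt X)\bigr).
\]
Filter the quotient by pole order. On the graded pieces the differentials are $-j\,dg/g\wedge$ with $1\leq j\leq r$. Since these $j$ are units, the graded pieces are exact. So the inclusion is a quasi-isomorphism.

By Bott vanishing, the third hypercohomology of the right side is generated by the forms $B\Omega/\wt f^{\,r+1}$. By the residue sequence, that of the left side is $\Fil^{2-r}H_0$.

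(2) The identity is Griffiths's reduction of pole order. Every form of degree greater than $8$ lies in the Jacobian ideal. So the second assertion follows from (1) by induction on $r$.

(3) This is the formula of Carlson and Griffiths \cite{CG}; here is a short argument. The class $\omega$ is orthogonal to $\Fil^1H_0$. By (1) and (2), the form $A\mapsto(\omega,[A])$ therefore vanishes on the Jacobian ideal, and equals $c(\wt f)\rho$ for a scalar $c(\wt f)$.

The same construction makes $c$ an invertible regular function on the variety of smooth quartic forms over $\Q$. It is invariant under scaling, because both $(\omega,[A])$ and $\rho(A)$ are homogeneous of degree $-4$ in $\wt f$. The discriminant is irreducible, so $c$ is a constant $c_0\in\Q$. It is a $p$-adic unit by (1), since the pairing on $H_0$ is perfect.

(4) Let $U=P\setminus X$. The residue identifies the Monsky--Washnitzer cohomology $H^3(U)$ with $H_0[1/p]$, and $\phi^*$ with $pF$ \cite[\S\S2--3]{AKR}. The lift $\phi$ has degree $p^3$, so its trace acts as $p^3(pF)^{-1}=p\Phi^{-1}$. On $3$-forms the trace is the Cartier operator
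\[
\frac{B\,\Omega}{\phi(\wt f)^{r+1}}\longmapsto\frac{u(B)\,\Omega}{\wt f^{\,r+1}} .
\]
Apply it to the overconvergent expansion
\[
\frac{G\,\Omega}{\wt f^{\,p}}=\sum_{r\geq0}(-p)^r\frac{G\Delta^r\,\Omega}{\phi(\wt f)^{r+1}} .
\]
This gives the formula. By (2), the $r$-th term lies in $(p^{r-1}/r!)H$. For $r\geq1$ the valuation of $p^{r-1}/r!$ is at least $(r-1)/2$, and it equals $2$ when $r=3$ and $p\geq5$. The estimates follow.
\end{proof}

\subsection{Normalized lifts}

\begin{definition}
The lift $\wt f$ is \emph{normalized} if $\lambda T^{\sigma-1}=0$ on $S_4$.
\end{definition}

The operator $T$ depends on $\wt f$ through $\Delta$. By \cite[Proposition~5.3 and Theorem~5.11]{TY}, $\wt f$ is normalized if and only if its non-splitting index is finite. We shall not need this.

Since $p$ is odd, Mazur's divisibility theorem gives $F\omega\in p^2H$ \cite{Maz}. So $\omega/p$ lies in $\Phi^{-1}H\subset N^\vee$. Let $w\in V$ be its class. Then $w\in\Phi^{-1}K$, and $w\notin K$ because $\omega\notin pH$. We scale $b_0$ so that
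\[
w=b_0+z,\qquad z\in K_1:=\Span(b_1,\dots,b_{\sigma-1}).
\]

\begin{proposition}\label{prop:normalized}
\leavevmode
\begin{enumerate}
\item The lift $\wt f$ is normalized if and only if $z=0$. In particular, every lift is normalized if $\sigma=1$.
\item Let $\sigma\geq2$, and let $\wt f$ be any lift. There is $h\in S_4$ with
\[
\lambda T^jh=0\quad(0\leq j<\sigma-2),\qquad\lambda T^{\sigma-2}h=1 .
\]
If $\wt q\in\wt S_4$ lifts $q=T^{\sigma-1}h$, then $\wt f+p\wt q$ is normalized.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\kappa\colon S_4\to K$ by sending $h$ to the class of $[\wt h]$, where $\wt h$ is any lift. This is well defined because $pH\subset N$. By Lemma~\ref{lem:poles}(1), we have $M^1=[\wt S_4]+W\ell+pH$. Since $\ell\in N$, the image of $\kappa$ is
\[
M^1/N=K\cap\Phi^{-1}K=K_1 .
\]
Apply Lemma~\ref{lem:poles}(4) to $G=\wt f^{\,p-2}\wt h$, and reduce modulo $N$. We obtain
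\begin{equation}\label{eq:key}
\Phi^{-1}\kappa(h)=\lambda(h)\,w-\kappa(Th)\quad\text{in }V.
\end{equation}
If $\sigma=1$, then $K_1=0$. So $z=0$ and $\lambda=0$, as asserted.

Let $\sigma\geq2$. Comparing coordinates in \eqref{eq:key}, we see that $\lambda$ and $T$ descend along $\kappa$ to semilinear maps on $K_1$, given by
\begin{equation}\label{eq:shift}
\lambda(b_1)=1,\quad Tb_1=z,\qquad\lambda(b_i)=0,\quad Tb_i=-b_{i-1}\quad(2\leq i\leq\sigma-1).
\end{equation}
If $z=0$, then $T^{\sigma-1}=0$ on $K_1$, and $\wt f$ is normalized.

Conversely, suppose that $\lambda T^{\sigma-1}=0$. Since $z=\pm T^{\sigma-1}b_{\sigma-1}$, we have $\lambda T^jz=0$ for all $j\geq0$. If $z$ were nonzero, with first nonzero coordinate at $b_i$, then \eqref{eq:shift} would give $\lambda T^{i-1}z\neq0$. Hence $z=0$. This proves (1).

By \eqref{eq:shift}, the conditions in (2) say that $\kappa(h)=(-1)^\sigma b_{\sigma-1}$. So $h$ exists, and $\kappa(q)=z$. Replacing $\wt f$ by $\wt f+p\wt q$ replaces $\Delta$ by $\Delta-q^p$ modulo $p$. So it replaces $T$ by the operator $T'(y)=T(y)-\lambda(y)q$. This operator also descends along $\kappa$, with $T'b_1=0$ and $T'b_i=-b_{i-1}$ for $i\geq2$. Hence $\lambda T'^{\,\sigma-1}=0$.
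\end{proof}

The correction in (2) is a semilinear version of Ackermann's pole placement formula from linear control theory. It can be computed from $f$, since $\sigma=\ns(f)$ by Theorem~\ref{thm:tau}. (For $p$ odd we have $\tau=\sigma$, because $E$ is isotropic and $\ell^2=4$.)

\subsection{The formula for the period}

Put $A_0=\wt f^2$. Given $A_n\in\wt S_8$, put $G_n=\wt f^{\,p-3}A_n$, and choose $B_i\in\wt S_9$ with $u(G_n\Delta^3)=\sum_iB_i\,\partial_i\wt f$. Define
\begin{equation}\label{eq:rec}
A_{n+1}=\frac{u(G_n)}{p}\,\wt f^2-u(G_n\Delta)\,\wt f+p\,u(G_n\Delta^2)-\frac{p^2}{3}\sum_i\partial_iB_i .
\end{equation}
For $p\geq5$ we omit the last term, which gives \eqref{eq:intro}.

\begin{theorem}\label{thm:period}
Let $\wt f$ be normalized. Then $A_n\in\wt S_8$ and $\rho(A_n)\in pW$ for all $n$. The elements $\gamma_n(f)=(\rho(A_n)/p\bmod p)^{p^n}$ satisfy
\[
c_0\,\gamma_n(f)=g_n .
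\]
In particular $\gamma_n(f)=0$ for $n<\sigma$, and $\gamma_\sigma(f)\neq0$.

Let $X'=(f'=0)$ be a second smooth supersingular quartic, with a normalized lift. Then $X\simeq X'$ if and only if $\sigma(X')=\sigma$ and there is $c\in k^\times$ such that
\[
\gamma_n(f')=c^{p^n+1}\gamma_n(f)\qquad(\sigma\leq n\leq2\sigma-1).
\]
\end{theorem}

\begin{proof}
Recall that $\omega\in pN^\vee\subset N$. We show by induction on $n$ that
\begin{equation}\label{eq:approx}
A_n\in\wt S_8\qquad\text{and}\qquad[A_n]\equiv\Phi^{-n}\omega\pmod{pN}.
\end{equation}
This is clear for $n=0$. Assume it for $n$. We have $[G_n]=[A_n]$, so Lemma~\ref{lem:poles}(2),(4) gives
\[
[A_{n+1}]\equiv\Phi^{-1}[A_n]\pmod{p^2H}.
\]
Now $p^2H\subset pN$, and $\Phi^{-1}$ preserves $pN$. So the errors stay in $pN$, and the congruence in \eqref{eq:approx} holds for $n+1$.

In particular $[A_{n+1}]\in N\subset H$. All terms of \eqref{eq:rec} other than the first have coefficients in $W$. Hence $(u(G_n)/p)\,\omega\in H$. Since $\omega\notin pH$, we get $u(G_n)/p\in W$. This completes the induction.

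We have $(\omega,pN)\subset p^2W$, because $\omega\in pN^\vee$. By Lemma~\ref{lem:poles}(3) and \eqref{eq:approx},
\[
c_0\,\rho(A_n)\equiv(\omega,\Phi^{-n}\omega)\pmod{p^2}.
\]
The right side lies in $pW$. After dividing by $p$, it reduces to $\langle w,\Phi^{-n}w\rangle$. By Proposition~\ref{prop:normalized}(1), $w=b_0$. The class of $c_0$ lies in $\F_p^\times$, so
\[
c_0\,\gamma_n(f)=\langle b_0,b_{-n}\rangle^{p^n}=\langle b_n,b_0\rangle=g_n .
\]
The constant $c_0$ is the same for all quartics. The last assertion now follows from Lemma~\ref{lem:coordinates} and Theorem~\ref{thm:ogus}(2).
\end{proof}

\begin{remark}
The congruence \eqref{eq:approx} is unaffected if at any step we change $A_n$ by an element of $p^2\wt S_8+pW\wt f^2$. So it is enough to keep each $A_n$ modulo $p^2$, and no precision is lost along the way. At most $19$ steps are needed.
\end{remark}

\section{Examples}\label{sec:examples}

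\begin{example}[The Fermat quartic]
Let $\wt f=\sum x_i^4$, with $p\equiv3\pmod4$ and $p\geq7$. Then $\lambda=0$, so $X$ is supersingular with $\sigma=1$. Put $m=(3p-1)/4$. Comparing exponents modulo $4$ gives $u(\wt f^{\,p-1})=0$ and $u(\wt f^{\,p-1}\Delta)=0$. Since $m<p$, we also get
\[
A_1=p\,u(\wt f^{\,p-1}\Delta^2)=p\cdot\frac{(3p-1)!}{p^2\,(m!)^4}\,(x_0x_1x_2x_3)^2 .
\]
The fraction is a $p$-adic unit, and the monomial generates the socle of the Jacobian ring. So $\gamma_1\neq0$, as Theorem~\ref{thm:period} requires.
\end{example}

\begin{example}[The Fermat quintic]
Let $f=\sum_{i=0}^4x_i^5$, with $p\not\equiv0,1\pmod5$. Consider the summand of $H$ fixed by $\{\zeta\in\mu_5^5\mid\prod\zeta_i=1\}$. It has a basis of $\mu_5^5$-eigenvectors $v_1,\dots,v_4$, with $v_a$ in Hodge degree $a-1$. We have $Fv_a\in p^{a-1}W^\times v_{pa}$, where the index is read modulo $5$. The complementary summand lies in $M^1$ and is $\Phi$-stable. This gives the following table.
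\[
\begin{array}{c|c|c|c}
p\bmod5&\text{basis of }H^+/H&\text{basis of }H/H^-&(\sigma^+,\sigma^-)\\\hline
2&v_2/p,\ v_4/p&v_1&(2,1)\\
3&v_3/p&v_1,\ v_2&(1,2)\\
4&v_4/p&v_1&(1,1)
\end{array}
\]
Theorem~\ref{thm:fedder} gives the same values. For $p=2$ we have $R_1\neq0$, $R_2=0$ and $Tf=0$. For $p=3$ we have $R_1=0$, $Tf=x_0x_1x_2x_3x_4$ and $T^2f=0$.
\end{example}

\begin{example}[Unbounded difference]
Let $p=2$ and $e\geq2$. Consider
\[
f=\sum_{i=0}^{2e}x_iq_i^2,\qquad\deg q_i=e .
\]
This family contains the Fermat hypersurface, so its general member is smooth. We claim that the general member has infinite height, with
\[
\sigma^-=1\qquad\text{and}\qquad\sigma^+\geq e+2 .
\]

Modulo squares, $\Delta=\sum_{i<j}x_ix_jq_i^2q_j^2$. Every monomial of $f$ and of $\Delta f$ therefore has at most three odd exponents. Hence $\lambda(f)=0$ and $Tf=0$. So the height is infinite, and $\sigma^-=1$.

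For Teichm\"uller lifts, the $R_n$ are polynomial in the coefficients of $f$. So it remains to find one member, possibly singular, for which $R_1,\dots,R_{e+1}$ are independent. Put
\[
h_0=x_0\cdots x_{2e},\qquad h_s=h_0\,x_0^2/(x_{2s-1}x_{2s})\quad(1\leq s\leq e).
\]
Choose monomials $q_i$ with $x_0q_{2s-1}q_{2s}=h_{s-1}$. Then $\lambda(h_0)=1$, while $\lambda(h_s)=0$ and $Th_s=h_{s-1}$ for $s\geq1$. So the matrix $(R_{n+1}(h_s))_{0\leq n,s\leq e}$ is unitriangular, which proves the claim.
\end{example}

\begin{example}
The quintic threefold over $\F_2$ in \cite[Example~6.5]{TY} has non-splitting index $58$. By Theorems~\ref{thm:fedder} and~\ref{thm:two}(3), it has $\sigma^+=58$ and $\sigma^-\leq103-58=45$.
\end{example}

\end{document}
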